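\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\title{On the Gaitsgory--Rozenblyum strictness conjecture in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaitsgory and Rozenblyum conjectured, and Maehara proved, that a Gray tensor product of simplices formed in $(\infty,2)$-categories is a strict $2$-category. We decide the corresponding statement in every dimension: the products of $k$ simplices in $(\infty,n)$-categories are all strict if and only if $n\le 3$ or $k\le n+1$. In the remaining cases, every finite complex is a homotopy retract of a space of $n$-cells. As a consequence, the Gray tensor product of $(\infty,n)$-categories restricts to a dense ordinary subcategory precisely when $n\le 3$.
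\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The appendix to the book of Gaitsgory and Rozenblyum \cite{GR} relies on eight statements about $(\infty,2)$-categories that were left without proof. Loubaton and Ruit \cite{LR} proved the last of them and gave an account of the other seven. Three of the eight concern the Gray tensor product alone. This operation now exists for $(\infty,n)$-categories in every dimension, and it remains associative and cocontinuous in each variable \cite{Cam23}. The purpose of this paper is to decide, for every $n$, the third statement, which says that Gray tensor products of simplices are strict. It holds in dimension three, and from dimension four on it fails by an arbitrary finite homotopy type.

The rest of the introduction states the results and places them among earlier work. Definitions are given in Section~\ref{sec:prelim}.

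\subsection{The strictness conjecture}

The Gray tensor product $[m_1]\otimes\dots\otimes[m_k]$ is a strict $k$-category, shaped like a grid filled with lax cubes. To form the same product in $(\infty,n)$-categories, one inverts its cells of dimension greater than $n$. We denote this operation by $\tau^i_n$. The $n$-cells with a given boundary then form a space, assembled from all the higher cells of the grid. We call the result \emph{strict} if these \emph{spaces of $n$-cells} are discrete.

Strictness for $n=2$ is what allows one to control the Gray tensor product of $(\infty,2)$-categories by ordinary $2$-categories. It is used in this way in \cite{CM}, \cite[Section 2]{LR} and \cite[Appendix A]{GHS}. In higher dimensions, the same grids are the basic shapes of the model of Keidar and Neuhauser \cite{KN}. Our main result is the following:

\begin{thmintro}\label{thm:main}
Let $n,k\ge 1$. The following are equivalent:
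\begin{enumerate}
\item $\tau_n^i([m_1]\otimes\dots\otimes[m_k])$ is strict for all $m_1,\dots,m_k$;
\item for some $r$, all spaces of $n$-cells in these $(\infty,n)$-categories are $r$-truncated;
\item $n\le 3$ or $k\le n+1$.
\end{enumerate}
\end{thmintro}

The status of the conjecture is then as follows.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|p{4.6cm}|p{6cm}|}
\hline
\textbf{Dimension} & \textbf{Answer} & \textbf{Source}\\ \hline
$n=2$ & True. & Conjectured in \cite[Proposition 10.3.3.5]{GR}, proved in \cite[Corollary 7.11]{Mae}.\\ \hline
$n=3$ & True. & Theorem~\ref{thm:three}.\\ \hline
$4\le n<\omega$ & False from $n+2$ factors on. & Theorem~\ref{thm:four}.\\ \hline
$n=\omega$ & True (no cells are inverted). & \cite{Cam23}, \cite{Lou}.\\ \hline
\end{tabular}
\caption{Strictness of Gray tensor products of simplices.}
\end{table}

\subsection{Dimension three}

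In low dimensions we prove more than discreteness, and we allow arbitrary globular sums, that is, objects of Joyal's category $\Theta$.

\begin{thmintro}\label{thm:three}
Let $1\le n\le 3$ and let $a_1,\dots,a_k$ be globular sums. Every space of $n$-cells in $\tau_n^i(a_1\otimes\dots\otimes a_k)$ is empty or contractible.
\end{thmintro}

For $n=2$, this combines Maehara's theorem with Gray's coherence theorem \cite{Gray}, which says that parallel $2$-cells in the $2$-category $[1]^{\otimes m}$ are equal. The new case is $n=3$.

\subsection{Dimension four and beyond}

Write $[p;1]$ for the $2$-category freely generated by $p$ horizontally composable $2$-cells.

\begin{thmintro}\label{thm:four}
Let $L$ be a nonempty finite simplicial complex.
\begin{enumerate}
\item For suitable $p,q,r$, some space of $4$-cells in $\tau^i_4([p;1]\otimes[q;1]\otimes[r;1])$ is homotopy equivalent to $L$.
\item For every $n\ge4$, the complex $L$ is a homotopy retract of a space of $n$-cells in a Gray tensor product of $n+2$ simplices.
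\end{enumerate}
\end{thmintro}

In particular, there is a cube $[1]^{\otimes m}$ with a space of $4$-cells whose fundamental group has unsolvable word problem.

The monoidal structure in \cite{CM} and \cite{LR} is obtained by Day convolution from a dense full subcategory of strict objects that is closed under $\otimes$. The two theorems determine exactly when such a subcategory exists.

\begin{corintro}\label{cor:dense}
For $n\ge1$, the following are equivalent:
\begin{enumerate}
\item $n\le3$;
\item $(\infty,n)\Cat$ has a dense full subcategory that is closed under the Gray tensor product and is an ordinary category;
\item it has a dense full subcategory that is closed under the Gray tensor product and whose mapping spaces are all $r$-truncated, for some $r$;
\item in every Gray tensor power of $[1]$ formed in strict $n$-categories, parallel $n$-cells are equal.
\end{enumerate}
\end{corintro}

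\subsection{Spaces of cells and subdivisions}

Both halves of the paper use one tool. We show in Theorem~\ref{thm:baues} that each space of $n$-cells in a Gray tensor product of globular sums is the classifying space of a finite poset of \emph{subdivisions}. The idea that posets of subdivisions model spaces of paths goes back to Baues \cite{Bau} and Billera--Kapranov--Sturmfels \cite{BKS}. Kapranov and Voevodsky \cite{KV} related the cells of Gray cubes to the higher Bruhat orders $B(m,d)$ of Manin and Schechtman \cite{MS}.

Theorem~\ref{thm:baues} reduces the case $n=3$ to a theorem of McConville \cite{McC} on the intervals of $B(m,2)$, which we use as a black box. That theorem is a case of a conjecture of Reiner \cite{Rei}; see \cite{Pol} for another case. A change of behaviour at the same place was known for the orders themselves: they agree with the inclusion order on inversion sets for $B(m,2)$ \cite{FW}, but not for $B(8,3)$ \cite{Zie}.

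For $n=4$, we identify certain posets of subdivisions with a lattice model on a three-dimensional grid, and we encode $L$ in its boundary conditions. The use of Boolean constraints to produce arbitrary homotopy types is familiar from other settings; see for instance \cite{SW}. Theorem~\ref{thm:four}(1) uses three factors, and we do not decide whether a product of just two globular sums can fail to be strict.

\subsection*{Conventions}
\begin{itemize}
\item We use the oplax Gray tensor product and write $\square^m=[1]^{\otimes m}$.
\item A poset is identified with its nerve. Contractible spaces are nonempty.
\item An \emph{ideal} of a poset is a downward closed subset. The empty poset is an antichain.
\item A full subcategory is \emph{dense} if its restricted Yoneda functor is fully faithful.
\end{itemize}

\section{Gray tensor products of globular sums}\label{sec:prelim}

We begin by collecting the background on chain complexes, truncations and posets.

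\subsection{Steiner complexes}

Our references are \cite{Ste} and \cite{AM}. A globular sum $a$ has a chain complex $\lambda(a)$ that is free on its generating cells, with boundary given by target minus source. A \emph{product complex} is a tensor product $K=\lambda(a_1)\otimes\dots\otimes\lambda(a_k)$, with the Koszul sign rule. Elements of the tensor basis are called \emph{generators}. A chain is \emph{positive} if its coefficients are nonnegative. The augmentation $\varepsilon$ is $1$ on generators of dimension $0$ and vanishes on the others.

The $n$-cells of the strict Gray tensor product $P=a_1\otimes\dots\otimes a_k$ are the tables $(c_j^-,c_j^+)_{0\le j\le n}$ of positive $j$-chains with
\[
c_n^-=c_n^+,\qquad \partial c_j^\pm=c_{j-1}^+-c_{j-1}^-,\qquad \varepsilon(c_0^\pm)=1 .
\]
When its boundary is understood, we identify a cell with its top chain. If $u,v$ are parallel $(n-1)$-cells, the strict $\omega$-category $P(u,v)$ therefore has as objects the positive $n$-chains $c$ with $\partial c=v-u$. Its homs are the $P(c,c')$, and composition is addition of chains. In particular, it only depends on $v-u$. Chain maps that preserve $\varepsilon$ and positivity induce $\omega$-functors.

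Each generator $z$ is the top chain of a canonical cell $(z_j^-,z_j^+)_j$. We put $z^\pm_j=0$ for $j>\dim z$. Product complexes are strong Steiner complexes, and we use the following facts \cite[Section 3]{Ste}.
\begin{enumerate}
\item[(S1)] We have $(y\otimes z)_j^\pm=\sum_i y_i^\pm\otimes z_{j-i}^{\pm(-1)^i}$.
\item[(S2)] There is a total order on the generators with the following property. For $j<\dim z$, the chains $z_j^-$ and $z_j^+$ are nonzero, the generators occurring in $z_j^-$ are smaller than $z$, and those occurring in $z_j^+$ are larger than $z$.
\end{enumerate}
The subcomplex $K_z$ generated by $z$ is again a product complex, whose factors are globes. Its generators are the \emph{faces} of $z$.

\subsection{Truncation}

By \cite[Theorem A]{Cam23}, the Gray tensor product on $(\infty,n)\Cat$ is the unique biclosed monoidal structure for which $\tau_n^i$ is monoidal on cubes. Every globular sum is a retract of a cube \cite{Cam22}. Hence the Gray tensor product of the $\tau_n^ia_j$ in $(\infty,n)\Cat$ is $\tau_n^iP$, with $P$ as above.

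For a finite-dimensional strict $\omega$-category $C$, let $NC$ be the diagonal of its iterated nerve. Thus $NC$ is the diagonal of
\[
[p]\longmapsto\coprod_{c_0,\dots,c_p}\ \prod_{i=1}^p NC(c_{i-1},c_i).
\]
The functor $N$ preserves finite products. The homotopy type of $NC$ is $\tau_0^iC$, and it does not change when cells are reversed.

\begin{proposition}\label{prop:trunc}
The $(\infty,n)$-category $\tau_n^iP$ has the same cells of dimension less than $n$ as $P$. Its space of $n$-cells from $u$ to $v$ is $NP(u,v)$.
\end{proposition}

\begin{proof}
Regard $P$ as a discrete iterated Segal space and realize it in all directions after the first $n$. Since realization preserves finite products, the result is an $n$-fold Segal space with the stated cells. It remains to see that it is complete.

Let $c$ be a nonzero positive chain of positive dimension, and let $z$ be its smallest generator. By (S2), the generators in the source of $z$ have negative coefficient in $\partial c$. So $\partial c\neq0$. It follows that each $P(u,u)$ is a point, and that there are cells $u\to v$ and $v\to u$ only if $u=v$. The invertible cells are therefore just the identities.
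\end{proof}

We call the spaces $NP(u,v)$ the \emph{spaces of $n$-cells of $P$}. If $P'$ is a retract of $P$, each space of $n$-cells of $P'$ is a retract of one of $P$.

\subsection{Contractions and retracts}

A \emph{contraction} of $K$ to an object $\iota$ is a map $\kappa$ of degree one that preserves positivity and satisfies $\partial\kappa+\kappa\partial=\id-\iota\varepsilon$. Contractions $\kappa_1,\kappa_2$ of two complexes give the contraction
\begin{equation}\label{eq:contraction}
y\otimes z\longmapsto\kappa_1(y)\otimes z+\varepsilon(y)\,\iota_1\otimes\kappa_2(z)
\end{equation}
of their tensor product. The simplex $[m]$ is contracted by sending an object $i$ to the path from $0$ to $i$. A globe with top cell $g$ is contracted by sending $g_j^+$ to $g_{j+1}^-$ for $j<\dim g$, and the other generators to zero. By (S1), the resulting contraction of $K_z$ satisfies
\[
\kappa^2=0\quad\text{and}\quad\kappa(z_j^-)=0\ \text{ for all } j.
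\]

\begin{lemma}\label{lem:atom}
Let $\dim z\ge n\ge1$, and let $P_z$ be the $\omega$-category of cells from $z^-_{n-1}$ to $z^+_{n-1}$ in $K_z$. Then $NP_z$ is contractible.
\end{lemma}

\begin{proof}
We work in $K_z$. We claim that if $c_0,c$ are parallel $j$-cells with $j\geq1$ and $\kappa(c_0)=0$, then the space of cells from $c_0$ to $c$ is contractible. This is clear for $j>\dim z$, and we use descending induction. The chain $e_0=\kappa(c)$ is positive, with $\partial e_0=c-c_0$ and $\kappa(e_0)=0$. By induction, the space of cells from $e_0$ to any parallel cell is contractible. Thus our space is the classifying space of an $\infty$-category with initial object $e_0$, which proves the claim. By the claim, $z_n^-$ is an initial object of $\tau^i_1P_z$.
\end{proof}

\begin{lemma}\label{lem:retracts}
\begin{enumerate}
\item The $2$-category $[p;1]$ is a retract of $[p]\otimes[p]$.
\item If $G$ is a Gray tensor product of simplices, every space of $n$-cells of $G$ is a homotopy retract of a space of $(n+1)$-cells of $[1]\otimes G$.
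\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e_1,\dots,e_p$ be the edges of $[p]$, and let $\alpha_x\colon f_x^0\Rightarrow f_x^1$ be the generating $2$-cells of $[p;1]$. The section sends $\alpha_x$, with its boundary, to the diagonal square $e_x\otimes e_x$. The retraction is the first projection on objects. It sends $e_x\otimes e_x$ to $\alpha_x$, and sends $e_x\otimes j$ to $f_x^1$ for $j<x$ and to $f_x^0$ for $j\geq x$. It sends all other generators of positive dimension to zero.

(2) Let $\kappa$ be the contraction of $G$ to its first object $\iota$. Using paths to the last object in each factor, formula \eqref{eq:contraction} also gives a positive map $\kappa'$ with $\partial\kappa'+\kappa'\partial=\iota'\varepsilon-\id$, where $\iota'$ is the last object of $G$. Let $e$ be the edge of $[1]$ and put
\[
s(c)=e\otimes c+0\otimes\kappa(c)+1\otimes\kappa'(c).
\]
Then $\partial s(c)=-s(\partial c)$ in positive degrees, and $\partial s(c)=1\otimes\iota'-0\otimes\iota$ for an object $c$. So $s$ takes parallel $(n-1)$-cells $u,v$ to parallel $n$-cells. It maps $G(u,v)$, with all cells reversed, to $([1]\otimes G)(sv,su)$. Taking the coefficient of $e$ gives a retraction.
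\end{proof}

\subsection{Posets}

We record three standard facts. The first is from \cite{Qui}, and the second is due to Babson (see \cite{SZ}).

\begin{lemma}\label{lem:posets}
\begin{enumerate}
\item Let $R$ be an ideal of a product of posets $A\times B$. If the fibers of $R\to A$ and $R\to B$ are contractible, then $A\simeq B$.
\item Let $\pi\colon A\to B$ be a map of posets with contractible fibers, such that $A_{\le a}\cap\pi^{-1}(b)$ is contractible whenever $b\le\pi(a)$. Then $\pi$ is a homotopy equivalence.
\item If a finite poset $W$ is not an antichain, its poset of nonempty proper ideals is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the preimage of $A_{\ge a}$ deformation retracts onto the fiber over $a$, and likewise for $B$, so Quillen's Theorem~A applies to both projections. In (2), Theorem~A applies first to the inclusions $\pi^{-1}(b)\subset\pi^{-1}(B_{\ge b})$ and then to $\pi$. In (3), intersecting with the set of minimal elements is a deformation retraction onto a subposet with a greatest element.
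\end{proof}

\section{Spaces of cells via subdivisions}\label{sec:baues}

Fix a product complex $K$ with associated $\omega$-category $P$, an integer $n\ge1$, and parallel $(n-1)$-cells $u,v$. For a generator $z$ of dimension at least $n$, put
\[
\delta z=z^+_{n-1}-z^-_{n-1}=\partial z_n^\pm .
\]

\begin{definition}
A \emph{subdivision} from $u$ to $v$ is a finite family $Z$ of generators of dimension at least $n$ such that $\sum_{z\in Z}\delta z=v-u$. We write $X(u,v)$ for the set of subdivisions. We write $X_z$ for the set of subdivisions from $z^-_{n-1}$ to $z^+_{n-1}$ in $K_z$. We say that $Z'$ \emph{refines} $Z$, and write $Z'\le Z$, if $Z'=\bigsqcup_{z\in Z}Z'_z$ with $Z'_z\in X_z$.
\end{definition}

The $n$-cells from $u$ to $v$ are the subdivisions that consist of generators of dimension $n$. The goal of this section is the following result:

\begin{theorem}\label{thm:baues}
Refinement is a partial order on $X(u,v)$, and $NP(u,v)\simeq X(u,v)$.
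\end{theorem}

\subsection{The order on a subdivision}

We order the members of a subdivision $Z$ by the transitive relation generated by declaring $z\prec z'$ when $z^+_{n-1}$ and $z'^{\,-}_{n-1}$ share a generator. This is a partial order by (S2). For $J\subset Z$, put $u_J=u+\sum_{z\in J}\delta z$.

\begin{lemma}\label{lem:ideals}
Let $Z\in X(u,v)$.
\begin{enumerate}
\item No generator is repeated in $Z$, and the chains $z^-_{n-1}$, $z\in Z$, have disjoint supports.
\item The chain $u_J$ is positive, and hence an $(n-1)$-cell parallel to $u$, if and only if $J$ is an ideal.
\item For ideals $J$ and $J'$, there is an $n$-cell from $u_J$ to $u_{J'}$ if and only if $J\subset J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $n$. The top chain of an $(n-1)$-cell has coefficients at most $1$: this is clear for $n=1$, and otherwise follows from (1) in the previous dimension.

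Add the chains $\delta z$ to $u$ one at a time, in the total order of (S2). The coefficient of a fixed generator $a$ first increases and then decreases, and its first and last values are nonnegative. So every intermediate chain is positive. It is then an $(n-1)$-cell, and its coefficients are at most $1$. Hence $a$ is added at most once, and only if it does not occur in $u$. It is also removed at most once, and only if it occurs in $u$ or has been added. Since $z^-_{n-1}\ne0$, this gives (1). It also shows that $a$ has negative coefficient in $u_J$ exactly when it is added by a member outside $J$ and removed by a member of $J$. This gives (2).

If $J\subset J'$, then $\sum_{z\in J'\setminus J}z_n^-$ is a cell from $u_J$ to $u_{J'}$. Conversely, given such a cell $c$, the family formed by $J$, $c$ and $Z\setminus J'$ is a subdivision from $u$ to $v$. It has no repetitions, so $J\subset J'$.
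\end{proof}

In particular $X(u,v)$ is finite and $X(u,u)=\{\emptyset\}$. The lemma also has the following consequence.
\begin{equation}\label{eq:disjoint}
\parbox{0.85\textwidth}{If $z\ne z'$ belong to $Z$, no generator occurs both in a member of $X_z$ and in a member of $X_{z'}$.}
\end{equation}
Indeed, we could otherwise refine $Z$ to a subdivision with a repetition. So the decomposition of a refinement is unique, and $X(u,v)_{\le Z}=\prod_{z\in Z}X_z$.

Define the \emph{size} of $Z$ to be the multiset of the dimensions of its members, and compare sizes lexicographically, starting from the largest dimension. A member of $X_z$ other than $\{z\}$ consists of proper faces of $z$. Thus proper refinement decreases the size, and refinement is a partial order.

\subsection{Stacks}

For $n$-cells $c,c'$ of $P(u,v)$, we have the poset $X(c,c')$ of subdivisions one dimension higher. These are the homs of a category enriched in posets, with composition given by disjoint union. Let $Y$ be its nerve, viewed as a bisimplicial set.

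A \emph{stack} is a pair $(c,W)$, where $c$ is an $n$-cell of $P(u,v)$ and $W\in X(c,c')$ for some $c'$. By Lemma~\ref{lem:ideals}, a $(p,q)$-simplex of $Y$ amounts to a stack $(c,W)$ together with
\[
\text{ideals }\ \emptyset=J_0\subset\dots\subset J_p=W\qquad\text{and refinements }\ W^0\le\dots\le W^q=W .
\]
The \emph{substacks} of $(c,W)$ are the stacks $(c_J,W')$, where $J\subset J'$ are ideals of $W$ and $W'\le J'\setminus J$. A set $\cC$ of stacks is \emph{closed} if it contains all substacks of its members. In that case, the simplices whose stack lies in $\cC$ form a bisimplicial subset $Y_{\cC}\subset Y$. We call $(c,W)$ \emph{flat} if $W$ is an antichain.

\begin{lemma}\label{lem:flat}
If closed sets $\cC'\subset\cC$ contain the same flat stacks, then $Y_{\cC'}\to Y_{\cC}$ is a weak equivalence.
\end{lemma}

\begin{proof}
A proper substack has smaller size. We may thus assume that $\cC\setminus\cC'$ consists of one stack $(c,W)$. Let $I$ be the poset of ideals of $W$, and let $\partial I$ be the union of the nerves of $I\setminus\{\emptyset\}$ and $I\setminus\{W\}$. Write $X_{\le W}$ and $X_{<W}$ for the posets of all refinements and of proper refinements of $W$. The description of the simplices of $Y$ shows that $Y_{\cC'}\to Y_{\cC}$ is a pushout of
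\[
(\partial I\boxtimes X_{\le W})\cup(I\boxtimes X_{<W})\longrightarrow I\boxtimes X_{\le W},
\]
where $\boxtimes$ is the external product. Now $\partial I$ is a union of two cones that meet in the poset of nonempty proper ideals. It is contractible by Lemma~\ref{lem:posets}(3), as $W$ is not an antichain. So $\partial I\to I$ is a weak equivalence, and so is the displayed map.
\end{proof}

If $(c,W)$ is flat, the chains $w_n^-$, $w\in W$, are disjoint parts of $c$. Replacing each of them by $w$ turns $c$ into a subdivision $Z(c,W)\in X(u,v)$.

\begin{proof}[Proof of Theorem~\ref{thm:baues}]
Put $F(Z)=\prod_{z\in Z}P_z$. Addition of chains gives compatible functors $F(Z')\to F(Z)\to P(u,v)$ for $Z'\le Z$. Each $NF(Z)$ is contractible by Lemma~\ref{lem:atom}. It thus suffices to prove that
\begin{equation}\label{eq:hocolim}
\hocolim_{Z\in X(u,v)}NF(Z)\longrightarrow NP(u,v)
\end{equation}
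is a weak equivalence. We use descending induction on $n$, for $K$ and all the $K_z$ at once. If $n>\dim K$, both sides are contractible for $u=v$ and empty otherwise.

By induction, we have weak equivalences
\[
NP(c,c')\longleftarrow\hocolim_{W\in X(c,c')}NF(W)\longrightarrow X(c,c').
\]
We use the Bousfield--Kan formula for homotopy colimits. These spans are then strictly compatible with addition of chains, because $F(W\sqcup W')=F(W)\times F(W')$. Addition gives both the composition in $P(u,v)$ and the functors in \eqref{eq:hocolim}. So we may replace $NP(u,v)$ by $Y$, and each $NP_z$ by its analogue $Y_z$. We have to show that $\hocolim_Z\prod_{z\in Z}Y_z\to Y$ is a weak equivalence.

Let $\cC_Z$ be the set of stacks $(\sum_zc_z,\bigsqcup_zW_z)$, where $(c_z,W_z)$ is a stack of $P_z$ for each $z\in Z$. Take $w\in W_z$, and let $J$ be the ideal of its strict predecessors in $W_z$. Replacing $w_n^-$ by $w$, or by $w_n^+$, in $(c_z)_J$ gives a member of $X_z$. So $w$ and the generators of $w_n^\pm$ occur in members of $X_z$, as do those of $c_z$. By \eqref{eq:disjoint}, the decomposition of a stack in $\cC_Z$ is therefore unique, and the poset $\bigsqcup_zW_z$ is the disjoint union of the posets $W_z$. It follows that $\cC_Z$ is closed and that $\prod_zY_z=Y_{\cC_Z}$. Moreover, a flat stack $(c,W)$ lies in $\cC_Z$ if and only if $Z(c,W)\le Z$.

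For an ideal $\cA$ of $X(u,v)$, let $Y(\cA)$ be the union of the $Y_{\cC_Z}$ with $Z\in\cA$. We show by induction on the cardinality of $\cA$ that
\[
\hocolim_{Z\in\cA}Y_{\cC_Z}\longrightarrow Y(\cA)
\]
is a weak equivalence. Choose $Z$ maximal in $\cA$ and put $\cA'=\cA\setminus\{Z\}$. By induction, the source is the homotopy pushout of $Y(\cA')$ and $Y_{\cC_Z}$ along $Y(X_{<Z})$. The target is their homotopy pushout along $Y(\cA')\cap Y_{\cC_Z}$. The two subobjects along which we glue are given by closed sets with the same flat stacks, namely those with $Z(c,W)<Z$. So Lemma~\ref{lem:flat} completes this induction.

Finally, every flat stack lies in some $\cC_Z$. By Lemma~\ref{lem:flat} again, $Y(X(u,v))\to Y$ is a weak equivalence.
\end{proof}

\section{The strict cases}\label{sec:strict}

The case of few factors is elementary.

\begin{proposition}\label{prop:few}
If $k\le n+1$, every space of $n$-cells of $G=[m_1]\otimes\dots\otimes[m_k]$ is empty or contractible.
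\end{proposition}

\begin{proof}
Fix an object $c_0$ of $G(u,v)$. The complex of $G$ has a contraction and vanishes above dimension $n+1$. Thus every object is $c_0+\partial e$ for a unique $(n+1)$-chain $e$. So $G(u,v)$ is the finite poset of integer chains $e$ with $c_0+\partial e$ positive, ordered coefficientwise. An $n$-dimensional generator of the grid lies in the boundary of at most two generators, and then with opposite signs. The conditions on $e$ therefore bound single coefficients or differences of two coefficients. Such conditions are preserved by coefficientwise minima, so the poset has a least element.
\end{proof}

For Theorem~\ref{thm:three}, we recall how rhombus tilings enter; see \cite{KV}, \cite{Zie} and \cite[Section 5]{LMP}. Let $m\geq3$, and let $s,t$ be the $1$-dimensional source and target of the top cell of $\square^m$. Project the cube onto a $2m$-gon, using vectors $(1,\xi_i)$ with $\xi_1<\dots<\xi_m$. This identifies the $2$-cells from $s$ to $t$ with the rhombus tilings of the polygon, and $X(s,t)$ with its tilings by zonogons. Each pair of directions occurs in exactly one tile of a given tiling.

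A $3$-dimensional generator acts on rhombus tilings by flipping a hexagon. These flips generate the higher Bruhat order $B(m,2)$. By Lemma~\ref{lem:ideals}, $T\le T'$ if and only if there is a $3$-cell from $T$ to $T'$. Each tiling has an \emph{inversion set} of triples of directions, and each flip adds its own triple to this set.

An interval $[T,T']$ is \emph{facial} if there is a tiling $Z\in X(s,t)$ with $T=\sum_{z\in Z}z_2^-$ and $T'=\sum_{z\in Z}z_2^+$. In other words, $T$ and $T'$ are the least and greatest rhombus tilings that refine $Z$.

\begin{theorem}[McConville \cite{McC}]\label{thm:mcconville}
If $T<T'$ in $B(m,2)$ and $[T,T']$ is not facial, then the open interval $(T,T')$ is contractible.
\end{theorem}

The facial intervals can be treated directly.

\begin{lemma}\label{lem:facial}
If $[T,T']$ is facial, then $X(T,T')$ has a greatest element.
\end{lemma}

\begin{proof}
Let $Z$ be as above, and let $W\in X(T,T')$ be its set of tiles of dimension at least $3$. By (S1), the chain $z_3^-$ has one generator for each triple of directions of $z$. Hence the triples added between $T$ and $T'$ are those that lie among the directions of a tile of $Z$.

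Let $W'\in X(T,T')$, and apply its members to $T$ one at a time, in the order of (S2). Suppose that the current tiling refines $Z$, and let $w$ be the next member. Every triple of directions of $w$ is added between $T$ and $T'$, so it belongs to a tile of $Z$. Two triples with a common pair belong to the same tile. So all directions of $w$ belong to a single tile $z$. The rhombi of $w_2^-$ occur in the current tiling and have directions in $z$, so they are faces of $z$. Thus $w$ is a face of $z$, and the next tiling again refines $Z$.

At the end, the part of the tiling inside each $z$ has changed from $z_2^-$ to $z_2^+$. This shows that $W'\le W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A Gray tensor product of globular sums is a retract of a cube $\square^m$ with $m\ge3$, so it suffices to treat these cubes. By Lemma~\ref{lem:retracts}(2), we may assume that $n=3$.

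Let $T,T'$ be parallel $2$-cells. We may add the same chain to both without changing $\square^m(T,T')$. We first whisker them so that their boundary paths run from the first object to the last. Such paths are the elements of the weak order on permutations, whose extremes are $s$ and $t$. Composing with $2$-cells, we may thus assume that $T$ and $T'$ go from $s$ to $t$. By Theorem~\ref{thm:baues}, it remains to show that $X(T,T')$ is contractible if $T\le T'$.

We use induction on the cardinality of $[T,T']$. By Lemma~\ref{lem:facial}, we may assume that the interval is not facial. Then no $W\in X(T,T')$ is an antichain, since otherwise $Z(T,W)$ would exhibit the interval as facial.

Say that $W$ \emph{passes through} $S$ if $S=T_J$ for an ideal $J$ of $W$. Consider the pairs $(W,\sigma)$, where $\sigma$ is a nonempty chain in $(T,T')$ and $W\in X(T,T')$ passes through every element of $\sigma$. They form an ideal of the product of $X(T,T')$ with the poset of such chains. We compute its fibers with Lemma~\ref{lem:ideals}(3).
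\begin{itemize}
\item The fiber over $W$ is the barycentric subdivision of the poset of nonempty proper ideals of $W$. It is contractible by Lemma~\ref{lem:posets}(3).
\item The fiber over $S_1<\dots<S_l$ is $X(T,S_1)\times X(S_1,S_2)\times\dots\times X(S_l,T')$. It is contractible by induction.
\end{itemize}
Lemma~\ref{lem:posets}(1) gives $X(T,T')\simeq(T,T')$, which is contractible by Theorem~\ref{thm:mcconville}.
\end{proof}

\begin{remark}
Already on connected components, this is an analogue for $B(m,2)$ of the Matsumoto--Tits theorem on reduced words. Any two increasing sequences of flips between the same two rhombus tilings are related by commuting disjoint flips and by exchanging the two ways of flipping an octagon.
\end{remark}

\section{The failure of strictness}\label{sec:failure}

We now turn to Theorem~\ref{thm:four}. We first describe certain spaces of $4$-cells by a lattice model. We then reduce that model to a system of Boolean clauses, and finally choose the clauses.

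\subsection{A lattice model}

Let $P=[p;1]\otimes[q;1]\otimes[r;1]$. We number the objects of each factor in decreasing order. Thus $\lambda[p;1]$ has generators $[x]$ for $0\le x\le p$, and $f_x^0,f_x^1,\alpha_x$ for $1\le x\le p$, with
\[
\partial f_x^i=[x-1]-[x],\qquad\partial\alpha_x=f_x^1-f_x^0 .
\]
The generators of the other two factors are $[y],g_y^j,\beta_y$ and $[z],h_z^k,\gamma_z$. We omit tensor signs and the subscripts $x,y,z$. A \emph{site} is a triple $(x,y,z)$ with $1\le x\le p$, $1\le y\le q$ and $1\le z\le r$.

We record an ordering of the symbols $\alpha,\beta,\gamma$ by a triple $(u,v,w)\in\{0,1\}^3$. Here $u=1$ if $\alpha$ precedes $\beta$, $v=1$ if $\beta$ precedes $\gamma$, and $w=1$ if $\alpha$ precedes $\gamma$. The six orderings are the vertices of a hexagon. We label each of its faces by a triple in $\{0,1,*\}^3$, writing $*$ for a coordinate that is not constant on the face. The edges are $(*,a,a)$, $(a,*,a)$ and $(a,1-a,*)$ for $a\in\{0,1\}$, and the hexagon itself is $(*,*,*)$. Labels are ordered by $0,1<*$.

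\begin{definition}
\emph{Boundary conditions} consist of values in $\{0,1\}$
\[
u(x,y,0)\le u(x,y,r+1)\quad\text{and}\quad v(0,y,z)\le v(p+1,y,z),
\]
for all $(x,y)$ and all $(y,z)$ respectively. We always put $w(x,0,z)=0$ and $w(x,q+1,z)=1$. We abbreviate the sequences along the three coordinate lines by
\[
u_z=u(x,y,z),\qquad v_x=v(x,y,z),\qquad w_y=w(x,y,z).
\]
A \emph{configuration} assigns a face of the hexagon to every site, subject to one rule: in each of these sequences, boundary values included, consecutive labels $a,b$ satisfy $a=0$ or $b=1$. Configurations are ordered by inclusion of faces.
\end{definition}

\begin{proposition}\label{prop:lattice}
For any boundary conditions, there are parallel $3$-cells $U,U'$ of $P$ such that $X(U,U')$ is isomorphic to the poset of configurations.
\end{proposition}

\begin{proof}
With sums running over the omitted subscripts, put
\begin{align*}
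U={}&\sum f^0g^1h^0+\sum(\alpha g^{u_0}+f^{u_0}\beta)[0]\\
&+\sum[p](\beta h^{1-v_{p+1}}+g^{1-v_{p+1}}\gamma)+\sum(\alpha[q]h^0+f^0[0]\gamma),\\
U'={}&\sum f^1g^0h^1+\sum(\alpha g^{u_{r+1}}+f^{u_{r+1}}\beta)[r]\\
&+\sum[0](\beta h^{1-v_0}+g^{1-v_0}\gamma)+\sum(\alpha[0]h^1+f^1[q]\gamma).
\end{align*}
Suppose first that $u_0=v_0=0$ and $u_{r+1}=v_{p+1}=1$ everywhere. By (S1), these chains are then the $3$-dimensional source and target of the tensor product of the $2$-cells $\sum\alpha$, $\sum\beta$ and $\sum\gamma$. Changing a boundary value changes $U$ or $U'$ by a boundary, namely $\pm\partial(\alpha\beta[z])$ or $\pm\partial([x]\beta\gamma)$, and keeps it positive. So $U$ and $U'$ are parallel $3$-cells in all cases.

\emph{The $4$-cells.} The generators of dimension $4$ have the boundaries
\begin{align*}
\partial(\alpha g^jh^k)&=(f^1-f^0)g^jh^k+\alpha([y-1]-[y])h^k-\alpha g^j([z-1]-[z]),\\
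\partial(f^i\beta h^k)&=([x-1]-[x])\beta h^k-f^i(g^1-g^0)h^k-f^i\beta([z-1]-[z]),\\
\partial(f^ig^j\gamma)&=([x-1]-[x])g^j\gamma-f^i([y-1]-[y])\gamma+f^ig^j(h^1-h^0),\\
\partial(\alpha\beta[z])&=(f^1-f^0)\beta[z]+\alpha(g^1-g^0)[z],\\
\partial([x]\beta\gamma)&=[x](g^1-g^0)\gamma+[x]\beta(h^1-h^0),\\
\partial(\alpha[y]\gamma)&=(f^1-f^0)[y]\gamma+\alpha[y](h^1-h^0).
\end{align*}
Let $c$ be a positive chain with $\partial c=U'-U$. At a given site, the generators of the first three kinds are the edges of a directed cube with vertices $f^ig^jh^k$. The coefficients of $c$ form a nonnegative integer flow of value one from $f^0g^1h^0$ to $f^1g^0h^1$. Such a flow is a path, that is, an ordering $(u,v,w)$. Comparing the coefficients of $\alpha g^1[z]$, $[x]\beta h^1$ and $\alpha[y]h^1$ now determines the rest of $c$:
\begin{equation}\label{eq:cell}
\begin{split}
c={}&\sum\bigl(\alpha g^uh^{1-w}+f^u\beta h^{1-v}+f^wg^{1-v}\gamma\bigr)+\sum(u_{z+1}-u_z)\,\alpha\beta[z]\\
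&+\sum(v_{x+1}-v_x)\,[x]\beta\gamma+\sum(w_{y+1}-w_y)\,\alpha[y]\gamma .
\end{split}
\end{equation}
Conversely, \eqref{eq:cell} has boundary $U'-U$ for any choice of orderings. For instance, the last three sums contribute $\alpha(g^{u_{z+1}}-g^{u_z})[z]$ to the terms of type $\alpha g[z]$. This cancels the contribution of the first sum, except for $-\alpha g^{u_0}[0]$ and $\alpha g^{u_{r+1}}[r]$. The other five types that contain an object cancel in the same way. The chain \eqref{eq:cell} is positive exactly when all the sequences are nondecreasing. So the $4$-cells are the configurations that consist of vertices.

\emph{The subdivisions.} A subdivision amounts to a $4$-cell $c$ and a set of generators of dimensions $5$ and $6$ whose $4$-dimensional sources are disjoint parts of $c$. By (S1), the source of a generator at a given site is part of $c$ under the following conditions:
\[
\begin{array}{c|l|l}
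\text{generator}&\text{condition}&\text{face}\\ \hline
\alpha\beta h^k&(u,v,w)=(0,1-k,1-k),\ u_{z+1}=1&(*,1-k,1-k)\\
f^i\beta\gamma&(u,v,w)=(i,0,i),\ v_{x+1}=1&(i,*,i)\\
\alpha g^j\gamma&(u,v,w)=(j,1-j,0),\ w_{y+1}=1&(j,1-j,*)\\
\alpha\beta\gamma&(u,v,w)=(0,0,0),\ u_{z+1}=v_{x+1}=w_{y+1}=1&(*,*,*)
\end{array}
\]
Two such sources overlap if and only if they are at the same site. Placing the listed faces at the corresponding sites thus gives a bijection between subdivisions and configurations.

The proper refinements of a generator of dimension $5$ are its source and target, which are the two ends of its edge. The refinements of $\alpha\beta\gamma$ are the faces of the hexagon, by the case $p=q=r=1$ of the bijection. So refinement corresponds to inclusion of faces.
\end{proof}

\subsection{Reduction to clauses}

We will use the following lemma twice.

\begin{lemma}\label{lem:lowering}
Let $\Gamma$ be a finite acyclic directed graph. Consider the poset of labelings of its vertices by $\{0,1,*\}$ such that:
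\begin{enumerate}
\item for each edge $a\to b$, either $a$ has label $0$ or $b$ has label $1$;
\item certain vertices have prescribed labels;
\item in certain given pairs of vertices, at least one has label $0$.
\end{enumerate}
This poset is empty or contractible. If there are no conditions of type (3) and all prescribed labels are $0$ or $1$, it is empty exactly when there is a path from a prescribed $1$ to a prescribed $0$.
\end{lemma}

\begin{proof}
Call a vertex \emph{forced} if it is the end of a path of positive length from a vertex with a prescribed nonzero label. Forced vertices always have label $1$. Under the hypotheses of the last assertion, if no prescribed $0$ is forced, we obtain a labeling by giving label $0$ to all vertices that are neither forced nor prescribed. This proves that assertion.

Now suppose that the poset is nonempty. Go through the vertices that are neither forced nor prescribed, in an order compatible with the edges. When we reach $b$, we may assume that we have retracted onto the labelings in which all predecessors of $b$ have label $0$. Replace the label $1$ at $b$ by $*$, and then replace $*$ by $0$. Both steps preserve (1)--(3) and are order-preserving. The first is above the identity and the second is below it. So we can deformation retract onto the labelings in which $b$ has label $0$. At the end a single labeling remains.
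\end{proof}

We think of the sites with a fixed $x$ as a \emph{slice}, with columns indexed by $y$ from left to right and rows indexed by $z$ from bottom to top. The labels $v$ in a slice form a matrix.

From now on, each slice has one \emph{source} column, where $u_0=u_{r+1}=1$, and one \emph{sink} column, where $u_0=u_{r+1}=0$. In its other columns, $u_0=0$ and $u_{r+1}=1$. A matrix entry $(y,z)$ is a \emph{constant} if $v_0=v_{p+1}$, and a \emph{variable} otherwise.

Given a matrix of zeros and ones in a slice, we \emph{light} rows and columns by scanning from left to right, starting at the source.
\begin{itemize}
\item The source column is lit from the bottom.
\item Any later column is lit from the lowest already lit row in which it has a $0$, if there is one.
\item A lit column lights all rows, from that height upward, in which it has a $1$.
\end{itemize}
The matrix is \emph{obstructed} in this slice if the sink column gets lit.

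Let $Q$ be the poset of arrays $v$, with values in $\{0,1,*\}$, that obey the rule for configurations along each line $(v_x)$ and satisfy the following condition. In each slice, every matrix obtained by replacing the entries $*$ by zeros and ones is unobstructed.

\begin{lemma}\label{lem:Q}
Forgetting $u$ and $w$ is a homotopy equivalence from the poset of configurations to $Q$.
\end{lemma}

\begin{proof}
Fix an array $v$ that obeys the rule. Form a graph whose vertices are the unknowns $u$ and $w$ at all sites and boundary positions, with edges $u_z\to u_{z+1}$ and $w_y\to w_{y+1}$. At each site, add an edge $u\to w$ if $v=1$, add an edge $w\to u$ if $v=0$, and identify $u$ with $w$ if $v=*$. This graph is acyclic, since every edge between different positions increases $y+z$.

By the list of faces of the hexagon, the configurations over $v$ are the labelings of this graph in Lemma~\ref{lem:lowering}, with the boundary values prescribed. So they form a contractible poset, unless in some slice there is a path from the source column to the sink column, in which case there are none.

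For a matrix of zeros and ones, the lighting procedure computes the vertices that can be reached from the source: the $u$'s along columns and the $w$'s along rows. A path meets each site at most once. It can therefore use an entry $*$ only as a $0$ or only as a $1$. Hence there is such a path if and only if some specialization of the matrix is obstructed. So our map has image $Q$ and contractible fibers.

To apply Lemma~\ref{lem:posets}(2), fix a configuration and an array $v'$ below its image. The smaller configurations over $v'$ form a product over the sites. Each factor has a greatest element, or is the face poset of a path of two edges in the hexagon. So this product is contractible.
\end{proof}

\subsection{Encoding a simplicial complex}

After barycentric subdivision, we may assume that $L$ is a flag complex. Let $1,\dots,\ell$ be its vertices.

\begin{construction}\label{cons:matrix}
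From bottom to top, the rows are
\[
\underbrace{D'_1,D_1,\dots,D'_\ell,D_\ell}_{\text{lower rows}},\qquad\underbrace{E_1,E'_1,\dots,E_\ell,E'_\ell}_{\text{upper rows}} .
\]
From left to right, the columns form six blocks:
\begin{enumerate}
\item $S_0,S_1,\dots,S_\ell$;
\item $I_R$ for the lower rows $R$, taken from top to bottom;
\item $M_\ell,\dots,M_1$;
\item $O_R$ for the upper rows $R$, taken from top to bottom;
\item $T_1,\dots,T_\ell$;
\item $O_{D_\ell},\dots,O_{D_1}$.
\end{enumerate}
There are variables $s_j,s'_j,t'_j,t_j$ for $1\le j\le\ell$, and all other entries are constants:
\begin{itemize}
\item $S_j$ has $s_j$ in row $E_j$ if $j\ge1$. It has $1$ in the other rows $E_i$ with $i\le j+1$, and $0$ elsewhere.
\item $I_R$ has $1$ in row $R$ and $0$ elsewhere.
\item $M_j$ has $t'_j$ in row $D_j$ and $s'_j$ in row $E_j$. It has $1$ in the rows strictly below $D'_j$ and in the other upper rows up to and including $E'_j$. It has $0$ elsewhere.
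\item $O_R$ has $0$ in row $R$ and $1$ elsewhere.
\item $T_j$ has $t_j$ in row $D_j$, has $0$ in the other rows $D_i$, and has $1$ elsewhere.
\end{itemize}
The slices, in order of increasing $x$, are listed in the following table. There is one slice of type (a), and one slice of each of the types (b), (c), (d) for every $j$. There is one slice of type (e) for every pair of nonadjacent vertices $j<k$.
\[
\begin{array}{c|c|c|l}
\text{type}&\text{source}&\text{sink}&\text{clause}\\ \hline
\text{(a)}&S_0&S_\ell&s_1\vee\dots\vee s_\ell\\
\text{(b)}&S_j&O_{E'_j}&s_j\Rightarrow s'_j\\
\text{(c)}&I_{D_j}&O_{E_j}&s'_j\Rightarrow t'_j\\
\text{(d)}&I_{D'_j}&T_j&t'_j\Rightarrow t_j\\
\text{(e)}&T_j&O_{D_k}&\neg(t_j\wedge t_k)
\end{array}
\]
\end{construction}

\begin{lemma}\label{lem:clauses}
In each slice, an assignment of zeros and ones to the variables is unobstructed if and only if it satisfies the listed clause.
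\end{lemma}

\begin{proof}
The ordering of the columns $I_R$ and $O_R$ has the following effects. If the source is $I_R$, then $R$ is the only lit row after block (2). If only upper rows are lit before block (2), that block lights no row. A column $O_R$ is lit exactly when $R$ is lit before its block begins. Block (4) lights only upper rows.

(a) The source lights $E_1$. Suppose that the rows lit before $S_j$ are $E_1,\dots,E_j$. If $s_j=0$, then $S_j$ is lit, and it lights $E_{j+1}$ if $j<\ell$. If $s_j=1$, then none of $S_j,\dots,S_\ell$ is lit. So the sink is lit exactly when all $s_j$ are $0$.

(b) The source lights only rows $E_i$, and it lights $E_j$ exactly when $s_j=1$. For $i>j$, the columns $S_i$ and $M_i$ have $1$ in every lit row below $E_i$, so they can only light rows above $E_i$. Hence $M_j$ lights $E'_j$ exactly when $E_j$ is lit and $s'_j=0$. The columns $M_i$ with $i<j$ have $0$ in row $E'_j$. So the sink is lit exactly when $s_j=1$ and $s'_j=0$.

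(c) Only $D_j$ is lit before block (3), so no $M_i$ with $i>j$ is lit. The column $M_j$ is lit exactly when $t'_j=0$, and it then lights $E_j$ exactly when $s'_j=1$. The columns $M_i$ with $i<j$ have $0$ in row $E_j$. So the sink is lit exactly when $s'_j=1$ and $t'_j=0$.

(d) Only $D'_j$ is lit before block (3), so no $M_i$ with $i>j$ is lit. The column $M_j$ is lit from $D'_j$. The only lower row it can light is $D_j$, and it does so exactly when $t'_j=1$. The columns $M_i$ with $i<j$ have $0$ in all lower rows from $D'_j$ upward, so they light no lower row. A column $T_i$ with $i<j$ can only be lit from $D_j$, and it then lights none of the rows $D_1,\dots,D_\ell$. The zeros of $T_j$ lie in these rows. So the sink is lit exactly when $t'_j=1$ and $t_j=0$.

(e) If $t_j=0$, the source lights none of $D_1,\dots,D_\ell$, and no later column is lit. If $t_j=1$, the source lights $D_j$. Then $T_k$ is lit from $D_j$, and it lights $D_k$ exactly when $t_k=1$. No other $T_i$ lights $D_k$. So the sink is lit exactly when $t_j=t_k=1$.
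\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
(1) Take the boundary conditions of Construction~\ref{cons:matrix}. By Theorem~\ref{thm:baues}, Proposition~\ref{prop:lattice} and Lemma~\ref{lem:Q}, it suffices to show that $Q\simeq L$.

Form a graph $\Gamma$ with one vertex for each variable in each slice. It has an edge from each variable to its copy in the next slice, and an edge for each implication of type (b), (c) or (d). It is acyclic. By Lemma~\ref{lem:clauses}, $Q$ is the poset of labelings of $\Gamma$ such that:
\begin{itemize}
\item condition (1) of Lemma~\ref{lem:lowering} holds;
\item in each slice of type (e), one of $t_j,t_k$ has label $0$;
\item in the first slice, some $s_j$ has label $1$.
\end{itemize}

Send such a labeling to the labels $\sigma=(s_1,\dots,s_\ell)$ of the first slice. If $\sigma_j\ne0$, the order of the slices forces $t_j=1$ in all slices of type (e). So the support $\{j:\sigma_j\neq0\}$ is a simplex of $L$, and some $\sigma_j$ equals $1$. Conversely, any $\sigma$ with these two properties lifts: label each remaining variable by $1$ if its index lies in the support, and by $0$ otherwise.

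The fibers of this map are contractible by Lemma~\ref{lem:lowering}. Among the labelings below a given one, those over a given smaller $\sigma$ have a greatest element. By Lemma~\ref{lem:posets}(2), $Q$ is therefore equivalent to its image. This image is the face poset of the cubical complex
\[
\{\xi\in[0,1]^\ell:\ \max_j\xi_j=1\text{ and the support of $\xi$ is a simplex of }L\},
\]
which is homeomorphic to $L$ by radial projection.

(2) By Lemma~\ref{lem:retracts}(1), the product in (1) is a retract of a Gray tensor product of six simplices. This proves the case $n=4$. The general case follows by applying Lemma~\ref{lem:retracts}(2) repeatedly.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:three} and Proposition~\ref{prop:few} show that (3) implies (1), and (1) clearly implies (2). If $n\ge4$ and $k\ge n+2$, apply Theorem~\ref{thm:four}(2) to a sphere of dimension $r+1$, and add factors $[0]$ as needed. The resulting space of $n$-cells is not $r$-truncated.
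\end{proof}

Simplices are retracts of cubes. So Theorem~\ref{thm:four}(2) also makes every nonempty finite complex a homotopy retract of a space of $n$-cells in a cube, for each $n\ge4$. Applying this to a complex whose fundamental group has unsolvable word problem gives the assertion made after that theorem.

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
The $n$-cells of the Gray tensor power of $[1]$ in strict $n$-categories are the components of the spaces of $n$-cells of $\square^m$. So (1) implies (4) by Theorem~\ref{thm:three}. The converse follows from Theorem~\ref{thm:four}, with $L$ a pair of points.

Suppose that $n\le3$. By Theorem~\ref{thm:three}, the iterated Gray tensor products of objects of $\Theta_n$ are strict $n$-categories whose invertible cells are identities. They therefore span an ordinary category. It is closed under $\otimes$, and it is dense because it contains $\Theta_n$. So (1) implies (2), which clearly implies (3).

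Finally, let $\cA$ be a subcategory as in (3). Some functor $A\to[1]$ with $A\in\cA$ must hit the nonidentity arrow. Otherwise, density would make the inclusion $\{0,1\}\to[1]$ an equivalence. Thus $[1]$ is a retract of $A$, and $\tau_n^i\square^m$ is a retract of $A^{\otimes m}\in\cA$. By density, every mapping space into $A^{\otimes m}$ is a limit of $r$-truncated spaces, and so is $r$-truncated. Mapping out of the $n$-globe, we find that all spaces of $n$-cells of all cubes are $r$-truncated. Theorem~\ref{thm:four} then gives $n\le3$.
\end{proof}

\begin{thebibliography}{Cam23}

\bibitem[AM]{AM} D.~Ara and G.~Maltsiniotis, \emph{Joint et tranches pour les $\infty$-cat\'egories strictes}, M\'em. Soc. Math. Fr. 165 (2020).

\bibitem[Bau]{Bau} H.~J. Baues, \emph{Geometry of loop spaces and the cobar construction}, Mem. Amer. Math. Soc. 25 (1980).

\bibitem[BKS]{BKS} L.~Billera, M.~Kapranov and B.~Sturmfels, \emph{Cellular strings on polytopes}, Proc. Amer. Math. Soc. 122 (1994).

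\bibitem[Cam22]{Cam22} T.~Campion, \emph{Cubes are dense in $(\infty,\infty)$-categories}, arXiv:2209.09376.

\bibitem[Cam23]{Cam23} T.~Campion, \emph{The Gray tensor product of $(\infty,n)$-categories}, arXiv:2311.00205.

\bibitem[CM]{CM} T.~Campion and Y.~Maehara, \emph{A model-independent Gray tensor product for $(\infty,2)$-categories}, arXiv preprint, 2023.

\bibitem[FW]{FW} S.~Felsner and H.~Weil, \emph{A theorem on higher Bruhat orders}, Discrete Comput. Geom. 23 (2000).

\bibitem[GHS]{GHS} J.~G\"odicke, Q.~P. Ho and W.~H. Stern, \emph{The $(\infty,\infty)$-category of spans}, arXiv:2608.29495.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[Gra]{Gray} J.~W. Gray, \emph{Coherence for the tensor product of $2$-categories, and braid groups}, in: Algebra, topology, and category theory, Academic Press, 1976.

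\bibitem[KN]{KN} S.~Keidar and L.~Neuhauser, \emph{The Gray product of $(\infty,n)$-categories via lax grids}, arXiv:2606.27574.

\bibitem[KV]{KV} M.~Kapranov and V.~Voevodsky, \emph{Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders (list of results)}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 32 (1991).

\bibitem[LMP]{LMP} G.~Laplante-Anfossi, A.~M. Medina-Mardones and A.~Padrol, \emph{Framed polytopes and higher categories}, arXiv:2510.12937.

\bibitem[Lou]{Lou} F.~Loubaton, \emph{Effectivity of generalized double $\infty$-categories}, arXiv preprint, 2025.

\bibitem[LR]{LR} F.~Loubaton and J.~Ruit, \emph{On the squares functor and the Gaitsgory--Rozenblyum conjectures}, arXiv preprint, 2025.

\bibitem[Mae]{Mae} Y.~Maehara, \emph{The Gray tensor product for $2$-quasi-categories}, Adv. Math. 377 (2021).

\bibitem[McC]{McC} T.~McConville, \emph{Homotopy type of intervals of the second higher Bruhat orders}, Order 35 (2018); arXiv:1510.03493.

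\bibitem[MS]{MS} Yu.~Manin and V.~Schechtman, \emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. 17 (1989).

\bibitem[Pol]{Pol} D.~Poliakova, \emph{Homotopy types of intervals in corank-three higher Bruhat orders}, arXiv:2607.21420.

\bibitem[Qui]{Qui} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978).

\bibitem[Rei]{Rei} V.~Reiner, \emph{The generalized Baues problem}, in: New perspectives in algebraic combinatorics, MSRI Publ. 38, 1999.

\bibitem[Ste]{Ste} R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. 6 (2004).

\bibitem[SW]{SW} P.~Schnider and S.~Weber, \emph{A topological version of Schaefer's dichotomy theorem}, Proc. 40th Symposium on Computational Geometry, 2024.

\bibitem[SZ]{SZ} B.~Sturmfels and G.~M. Ziegler, \emph{Extension spaces of oriented matroids}, Discrete Comput. Geom. 10 (1993).

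\bibitem[Zie]{Zie} G.~M. Ziegler, \emph{Higher Bruhat orders and cyclic hyperplane arrangements}, Topology 32 (1993).

\end{thebibliography}

\end{document}
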